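# Tree-in-tree crossing minimization is NP-complete for three species: a short proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Klawitter, Klesen, Niederer and Wolff proved that minimizing crossings in a drawing of a gene tree inside a species tree is NP-complete, both when the order of the species is fixed and when it is variable. They used two different reductions from Max-Cut. We prove both results with one short reduction from 3-Partition. The reduction uses only three species, so it also strengthens both results.

## 1. Previous results and what is new

Klawitter, Klesen, Niederer and Wolff [1] introduced the fixed and variable tree-in-tree crossing minimization problems, FTT and VTT, and proved both NP-complete [1, Theorems 1 and 2]. I know of no other proof of either theorem. Starting from a Max-Cut instance with $n$ vertices, they proceed as follows.

- For VTT they use $2n+1$ species, vertex gadgets, edge gadgets, and subtrees of sizes $n^5$ and $n^8$.
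- For FTT they use a different construction with more than $4n^4$ species. It has seven-species vertex gadgets containing a "partitioner", edge gadgets, a cut gadget with two towers, and spacers that aim each edge gadget at the gap between the towers. Its parts have sizes $n^4$, $n^7$ and $n^{10}$.

Hardness is also known in related but different drawing models, namely co-phylogenetic reconciliations [3] and trees whose vertices are assigned to columns [4].

We prove the following.

**Theorem.** *FTT and VTT are NP-complete, in both the rectangular and the proportional style, even when the species tree has three leaves.*

The restriction to a bounded number of species is new, and so is the proof. One instance serves for both problems. Its gene tree is a list of six merging instructions, and its correctness rests on one identity about midpoints, equation (1) below. The only outside result used is the following textbook fact.

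**3-Partition** [2, problem SP15]. *The following problem is NP-complete even when the numbers are written in unary. Given positive integers $B,a_1,\dots,a_{3m}$ with $\sum_i a_i=mB$ and $B/4<a_i<B/2$, decide whether the $a_i$ can be split into $m$ groups of sum $B$.* Each such group necessarily has three members.

Three ingredients are borrowed. Large single-species subtrees that take up width or are expensive to cross are the "wide" and "thick" expanded leaves of [1]. The FTT reduction of [1] also exploits the rule that a parent is centered between its children. Separators that cut a line into bins are standard in reductions from 3-Partition [2, Section 4.2].

## 2. The problems

We recall the definitions of [1]. The input consists of an integer $k$, a rooted binary *species tree* $S$, a rooted binary *gene tree* $T$, and a map from the leaves of $T$ onto the leaves of $S$, which are called *species*. Vertices of both trees have heights. These are zero at the leaves and increase strictly towards the root. The lowest common ancestor of two gene leaves from different species must be higher than the lowest common ancestor of their species.

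A *drawing* is specified by an order of the species that comes from a plane embedding of $S$, together with an order of the gene leaves. Two rules apply.

- **(D1)** The leaves of each species are consecutive, and these blocks follow the order of the species.
- **(D2)** Every subtree of $T$ whose leaves all belong to one species has consecutive leaves and is drawn without crossings among its own edges.

In the *rectangular style*, the gene leaves are equally spaced on a horizontal line. We put them at consecutive integers. Each inner vertex is drawn at its height, horizontally midway between its children. A horizontal *bar* through the vertex joins the vertical *stems* rising from its two children.

The *proportional style* lets given population sizes determine the widths of the branches of $S$. We work in the rectangular style and return to the proportional style in Section 6.

**VTT** asks whether some drawing has at most $k$ crossings between edges of $T$. **FTT** asks the same question with the order of the species prescribed.

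### Gene trees as sequences of merges

We describe $T$ by starting with the forest of its isolated leaves and repeatedly *merging* two trees under a new root. The $t$-th merge takes place at height $t$. In a drawing, the *position* of a tree is the $x$-coordinate of its root. A merge thus replaces two positions by their midpoint.

At the height of a merge, every other tree of the current forest is represented by a single stem. We say that the merge *crosses* such a tree if its position is strictly between the two merged positions. We say that the merge *meets* it if its position is weakly between them.

The two notions differ only when stems overlap, a degeneracy that [1] removes by slight shifts. We count "crosses" for lower bounds and "meets" for upper bounds, so the choice of shifts does not matter.

**Observation.** *Suppose that a family of trees of the current forest is merged into one tree while another tree $Z$ remains untouched. If the family has members on both sides of $Z$ and none at the position of $Z$, then one of these merges crosses $Z$.*

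*Proof.* Merging two trees on the same side of $Z$ gives a tree on that side. So some merge must join trees on opposite sides. ∎

## 3. The construction

Given an instance of 3-Partition, let $W$ be the least power of two with $W\ge 72m^2B$. Put

$$K=W/B\ \ge\ 72m^2,\qquad N=(m+1)W,\qquad k=(m+1)N+33m^2 .$$

The species tree is $((L,M),R)$, so $L$ and $M$ are siblings. Its two branching nodes have heights $1/3$ and $2/3$. They lie below all merges, so the height condition holds. For FTT we prescribe the order $L,M,R$.

The gene tree is made of the following pieces.

| Species | Pieces | Shape |
|---|---|---|
| $L$ | *items* $1,\dots,3m$ | item $i$ is any binary tree with $\lceil Ka_i\rceil$ leaves |
| $L$ | *markers* $0,\dots,m$ | single leaves |
| $L$ | one *wall* | any binary tree with $k+1$ leaves |
| $M$ | $N$ *teeth* | single leaves |
| $R$ | *rulers* $0,\dots,m$ | binary trees with $W$ leaves, all at depth $\log_2W$ |

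The merges take place in six phases. Any choice left open is fixed arbitrarily.

1. Build the items and the rulers from their leaves.
2. For $j=0,\dots,m$, merge marker $j$ with ruler $j$. Call the result *arch* $j$.
3. Merge the $m+1$ arches into one tree, the *main tree*.
4. Merge the teeth into the main tree, one at a time.
5. Merge the items into the main tree, one at a time.
6. Build the wall from its leaves, and then merge it with the main tree.

The gene tree has $O(m^4B)$ leaves and can be constructed in polynomial time. The pieces are exactly its maximal single-species subtrees. So a drawing may permute the pieces of a species freely, but by (D2) it cannot split a piece.

The idea is that Phase 3 pays for every tooth lying between two arches. The arches must therefore have almost the same position. Since the rulers are equally spaced, the markers must then be almost equally spaced too, and only the items can fill the gaps between them. The wall fixes the order of the species.

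### Normal drawings

Call a drawing *normal* if the species order is $L,M,R$ and the wall is the leftmost piece. In a normal drawing, choose coordinates so that the teeth occupy $1,\dots,N$. The rulers then occupy $N+1,\dots,2N$. The markers and items together have at most $(m+1)+(mW+3m)\le N$ leaves, so they lie in $[1-N,0]$.

Let $p_j$, $r_j$ and $c_j=(p_j+r_j)/2$ be the positions of marker $j$, ruler $j$ and arch $j$. The position of a ruler is the average of its $W$ consecutive leaves. Hence each $r_j$ lies in $\mathbb Z+\frac12$, and neighboring rulers are exactly $W$ apart. Every normal drawing therefore has three properties.

**(a)** Each merge of Phase 2 crosses all $N$ teeth. This gives $(m+1)N$ crossings.

**(b)** Each $c_j$ lies in $[1,N]$ and is not an integer.

**(c)** If the arches are numbered so that $r_0>r_1>\dots>r_m$, then

$$p_j-p_{j-1}=W+2(c_j-c_{j-1})\qquad(j=1,\dots,m).\tag{1}$$

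## 4. A partition gives a drawing with at most $k$ crossings

Let $G_1,\dots,G_m$ be the groups of items in a solution. Take a normal drawing with the pieces in the order

$$\underbrace{\text{wall},\ \text{marker }0,\ G_1,\ \text{marker }1,\ \dots,\ G_m,\ \text{marker }m}_{L},\quad \underbrace{\text{teeth}}_{M},\quad \underbrace{\text{ruler }m,\ \dots,\ \text{ruler }0}_{R}.$$

The order of the teeth does not affect the position of the main tree after Phase 3. We choose that order by following Phase 4: give the next tooth to be merged an unused position in $\{1,\dots,N\}$ that is nearest to the current position of the main tree.

Phases 1 and 6 cause no crossings. Each piece built in these phases is drawn plane over its own interval, which contains no other tree, and at the last merge no third tree remains.

Phase 4 causes no crossings either. By (b), its bars stay in $[1,N]$, where the only other trees are teeth. By the choice of nearest positions, they meet no remaining tooth.

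Phases 2, 3 and 5 consist of $5m+1$ merges, all to the right of the wall. We count what they meet.

- **Teeth in Phase 2.** These contribute $(m+1)N$ by (a).
- **Teeth in Phase 3.** Each $G_j$ has between $W$ and $W+2$ leaves, so $W+1\le p_j-p_{j-1}\le W+3$. By (1), $|c_j-c_{j-1}|\le 3/2$. All arches, and hence all $m$ bars of Phase 3, therefore lie in an interval of length $3m/2$. This interval contains at most $3m$ teeth, so the contribution is at most $3m^2$. No teeth remain in Phase 5.
- **Other trees.** After Phase 1, the forest has at most $5m+2$ trees besides the teeth and the leaves of the wall. Each merge joins two of these and meets at most $5m$ others. The contribution is at most $5m(5m+1)\le30m^2$.

The total is at most $(m+1)N+33m^2=k$. The drawing has the prescribed species order, so it solves both the FTT instance and the VTT instance.

## 5. A drawing with at most $k$ crossings gives a partition

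Take a drawing with at most $k$ crossings, with any species order that $S$ allows.

**The drawing is normal, up to reflection.** The $k+1$ leaves of the wall are consecutive. They remain untouched while Phases 1–5 merge all other leaves into one tree. If there were other leaves on both sides of the wall, the Observation would give $k+1$ crossings. So the wall is at one end, and after a reflection we may assume it is at the left end. Then $L$ is the leftmost species, and its sibling $M$ comes next.

**The arches are close together.** By (a), Phase 3 causes at most $33m^2$ crossings. By (b) and the Observation, Phase 3 crosses a tooth at every integer that lies between the positions of two arches. Hence, for all $i$ and $j$,

$$|c_i-c_j|<33m^2+1\le34m^2 .$$

**The markers partition the items.** Renumber the arches, with their markers and rulers, so that $r_0>\dots>r_m$. By (1),

$$p_j-p_{j-1}>W-68m^2>0 .$$

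So the markers appear in the order $0,\dots,m$ and bound $m$ disjoint gaps. By (D2), each gap is filled with whole items. Let $b_j$ be the sum of the numbers $a_i$ of the items in gap $j$. Rounding adds less than one leaf to each of the $3m$ items, so

$$p_j-p_{j-1}\le Kb_j+3m+1\le Kb_j+4m^2 .$$

Together, the last two displays give

$$Kb_j>W-72m^2\ge W-K=K(B-1).$$

Since $b_j$ is an integer, $b_j\ge B$ for every $j$. The $a_i$ are positive and sum to $mB$. Therefore every $b_j$ equals $B$ and every item lies in a gap. The gaps form a solution of the 3-Partition instance.

## 6. Completion of the proof

Sections 4 and 5 show that FTT and VTT are NP-hard for three species in the rectangular style.

For the proportional style we argue as in [1]. In that style, each branch of $S$ is drawn as a sequence of trapezoids whose widths are given by its population sizes. Gene leaves are evenly spaced within each species, and stems keep their relative horizontal position within each trapezoid. Give every branch a constant population size equal to the number of gene leaves in the species below it. These sizes add up at the nodes of $S$, so they are valid in both population models of [1], the piecewise constant and the continuous linear one. All trapezoids are now rectangles, and every proportional drawing coincides, up to scale, with the rectangular drawing for the same orders. The same reduction therefore applies.

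Finally, both problems are in NP, with the two orders as a certificate. In either style the orders determine polynomially many segments, with rational coordinates of polynomial bit length. Their crossings can be counted in polynomial time. ∎

**Remark.** With one species, every drawing is crossing-free by (D2). The theorem leaves open only the case of exactly two species, where FTT and VTT coincide by reflection.
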